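\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bnabla}{\bar{\nabla}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\interior}{int}

\title[Uniqueness of asymptotically conical shrinkers]{A short proof of the uniqueness of asymptotically conical self-shrinkers in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a regular cone of dimension $m$ immersed in $\R^{n+m}$. A properly immersed self-shrinker that is smoothly asymptotic to $C$ is determined by $C$, and it can be reparametrized to converge with multiplicity one. This theorem is due to L.~Wang for embedded hypersurfaces and to I.~Khan in general. We give a short proof of the general case. Its analytic part is one pointwise divergence inequality, for a weight that stays bounded at infinity.
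\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An immersion $F:M^m\to\R^{n+m}$ is a \emph{self-shrinker} if its mean curvature vector satisfies
\[
H=-\tfrac12F^\perp ,
\]
where $F^\perp$ is the normal part of the position vector. Equivalently, the immersions $\sqrt{-t}\,F$, $t<0$, move by mean curvature.

Let $\gamma:\Gamma^{m-1}\to S^{n+m-1}$ be a smooth immersion of a nonempty closed manifold, which need not be connected or orientable. The \emph{regular cone} with link $\gamma$ is the immersion
\[
C:\Gamma\times(0,\infty)\to\R^{n+m},\qquad C(\theta,\ell)=\ell\,\gamma(\theta).
\]
Smooth convergence to $C$ with multiplicity is recalled in Definition \ref{def:asymptotic}. We give a new proof of \cite[Theorem 1.1]{Khan}, stated here with the reparametrizations made explicit.

\begin{thm}\label{thm:main}
Let $C$ be a regular cone and let $R_0>0$. Let $F:M^m\to\R^{n+m}\setminus B_{R_0}$ and $\tilde F:\tilde M^m\to\R^{n+m}\setminus B_{R_0}$ be smooth, proper, self-shrinking immersions of connected manifolds, with boundary in $\partial B_{R_0}$. Suppose that both are smoothly asymptotic to $C$, with arbitrary multiplicities. Then the following hold.
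\begin{enumerate}
\item There is a self-shrinking end $E:\Gamma\times[s_1,\infty)\to\R^{n+m}$, converging to $C$ with multiplicity one, such that outside relatively compact subsets of $M$ and $\tilde M$, each of $F$ and $\tilde F$ is the composition of $E$ with a finite covering map.
\item There are a connected proper self-shrinking immersion $F_0:M_0\to\R^{n+m}\setminus\bar B_{R_0}$ and finite coverings $\pi:\interior M\to M_0$ and $\tilde\pi:\interior\tilde M\to M_0$ such that $F=F_0\circ\pi$ and $\tilde F=F_0\circ\tilde\pi$. Moreover, $F(M)=\tilde F(\tilde M)$.
\end{enumerate}
\end{thm}

Here $B_{R_0}$ is the open ball. As usual for proper immersions of manifolds with boundary, it is understood that only boundary points are mapped to $\partial B_{R_0}$. Remark \ref{rem:boundary} discusses this convention and the case of complete shrinkers.

For embedded hypersurfaces the theorem was proved by Wang \cite{Wang}. She showed that the difference of the two flows has Gaussian decay, and then adapted the parabolic Carleman estimates of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Bernstein \cite{Ber} found an elliptic proof, based on a detailed study of two frequency functions for the drift Laplacian. Khan \cite{Khan} proved the general case by writing one shrinker as a normal graph over the other and extending Bernstein's analysis to vector bundles. Recent variants of the theorem follow the same two routes. Liu \cite{Liu} treats cones $C\times\R^k$ by Gaussian decay and a Carleman estimate, and Alencar, Batista and Silva Neto \cite{ABS} treat higher order mean curvatures using Bernstein's theorem.

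Our argument runs as follows. Put $s=\log\ell$, and write both ends as normal graphs over one finite cover of the cone. The difference $u$ of the rescaled graph functions tends to zero, and it satisfies a perturbation of the equation
\[
\partial_s^2u-b\,\partial_su+\Delta_\Gamma u=0,\qquad b=\tfrac12e^{2s}.
\]
In this model, a mode with angular eigenvalue $q$ should decay at about the rate $p>0$ given by $p^2+bp=q$. Since $p\le q/b$ is integrable in $s$, no fixed frequency should be able to decay all the way to zero. We turn this into a proof by taking $q$ comparable to a large constant $k^2$ and multiplying $u$ by the \emph{bounded} weight $\exp(-\int_s^\infty p)$. An energy of the product on the slices $\Gamma\times\{s\}$ is then nondecreasing, and it tends to zero just because $u$ and $du$ do. Its sign gives
\[
k^2\int_{\Gamma\times\{s\}}|u|^2\le e^2\int_{\Gamma\times\{s\}}|\nabla u|^2\qquad\text{for every large } k,
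\]
so $u=0$. No rate of decay for $u$, cutoff function or frequency function is needed. Because all pairs of sheets are compared at once, uniqueness and unit multiplicity come out of the same step.

Monotone energies on spheres, with a large parameter in the weight, go back to Kato's work \cite{Kato} on the reduced wave equation. They were used to prove Carleman estimates by Cardoso and Vodev \cite{CV} and by Datchev \cite{Dat}, and the divergence identity behind them is Rellich's. What appears to be new here is the choice of weight, which uses the growth of the drift to remove the need for any decay estimate. Graphs over the cone, with their difference measured in ambient components, are also used in \cite{Liu}. The passage from the end to the whole shrinker uses the classical space of analytic germs.

Apart from standard calculus and topology, the only result we quote is Morrey's analyticity theorem \cite{Mor}, and it is needed only for part (2). The theorem on self-expanders in \cite{Khan} is a separate statement and is not treated here.

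\section{Preliminaries}

\begin{notn}
On $\Gamma\times\R$ we use the product metric $\bar g=\gamma^*g_{\R^{n+m}}+ds^2$ and its Levi-Civita connection $\bnabla$. Vector-valued functions are always differentiated componentwise. We write
\[
b=b(s)=\tfrac12e^{2s},\qquad N_\theta=\big(\R\gamma(\theta)\oplus d\gamma(T_\theta\Gamma)\big)^\perp\subset\R^{n+m}.
\]
Thus $N_\theta$ is the normal space of the cone along the whole ray over $\theta$.
\end{notn}

\begin{defn}\label{def:asymptotic}
A \emph{conical end over $\gamma$} is an immersion of $\Gamma\times[s_0,\infty)$ of the form
\begin{equation}\label{eq:graph}
F(\theta,s)=e^s\big(\gamma(\theta)+v(\theta,s)\big),\qquad v(\theta,s)\in N_\theta,
\end{equation}
such that
\begin{equation}\label{eq:convergence}
\lim_{s\to\infty}\,\sup_\Gamma|\bnabla^jv(\cdot,s)|=0\qquad\text{for every }j\ge0 .
\end{equation}
A proper immersion $F$ of $M$ is \emph{smoothly asymptotic to $C$} if there are a finite covering $\sigma:\Gamma'\to\Gamma$ and an embedding $\Gamma'\times[s_0,\infty)\subset M$, with relatively compact complement, on which $F$ is a conical end over $\gamma\circ\sigma$. The \emph{multiplicity} is the number of sheets of $\sigma$. It may vary between the components of $\Gamma$.
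\end{defn}

\begin{rem}
This is \cite[Definition 2.3]{Khan} written in the coordinate $s$. The requirements there are that, as $\lambda\to0$:
\begin{enumerate}
\item[(i)] $\lambda F$ converges to the cone in the Hausdorff sense on compact subsets of $\R^{n+m}\setminus\{0\}$;
\item[(ii)] near each closed annulus of the cone, $\lambda F$ lifts to the normal bundle, smoothly in $\lambda$;
\item[(iii)] over small discs, the lift consists of a fixed finite number of sections, which tend smoothly to zero.
\end{enumerate}
The normal exponential map is a local diffeomorphism near the zero section. Hence the lift of a given point of $M$, being continuous in $\lambda$, does not depend on $\lambda$ once the scaling is undone. By (i), the lifts therefore combine into one lift of $F$ outside a compact set. By (iii), its projection to the cone is a finite covering of $\Gamma\times[s_0,\infty)$ for large $s_0$, and every such covering has the form $\Gamma'\times[s_0,\infty)$. Finally, scaling by $\lambda$ translates $s$ by $\log\lambda$, so the convergence in (iii) is \eqref{eq:convergence}.
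\end{rem}

\section{Self-Shrinking Ends as Normal Graphs over the Cone}

We first put the shrinker equation into the coordinates \eqref{eq:graph}. Only the form of the result matters.

\begin{lem}\label{lem:equation}
There are a metric $G=G(\theta,v,dv)$ and a vector $Q=Q(\theta,v,dv)$, which are smooth functions of their arguments for small $|v|+|dv|$ and do not involve $s$ otherwise, such that $G(\theta,0,0)=\bar g$ and every self-shrinking conical end over $\gamma$ satisfies
\begin{equation}\label{eq:shrinker}
b\,\partial_sv=G^{ij}\,\bnabla^2_{ij}v+Q
\end{equation}
for large $s$.
\end{lem}

\begin{proof}
Use product coordinates on $\Gamma\times\R$, and put $f=\gamma+v$. Since $\bnabla^2s=0$,
\[
e^{-s}\partial_iF=X_i,\qquad e^{-s}\bnabla^2_{ij}F=\bnabla^2_{ij}v+Y_{ij},
\]
where
\[
X_i=\partial_if+(\partial_is)f,\qquad
Y_{ij}=\bnabla^2_{ij}\gamma+\partial_is\,\partial_jf+\partial_js\,\partial_if+(\partial_is\,\partial_js)f
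\]
depend only on $(\theta,v,dv)$. Set $G_{ij}=\langle X_i,X_j\rangle$, so that the induced metric is $e^{2s}G$. When $v$ and $dv$ vanish, $G=\bar g$ and the $X_i$ span $N_\theta^\perp$. So for small $|v|+|dv|$ there is a projection $P=P(\theta,v,dv)$ of $\R^{n+m}$ onto $N_\theta$ whose kernel is the span of the $X_i$, that is, the tangent space of $F$.

The mean curvature vector is the normal part of $e^{-2s}G^{ij}\bnabla^2_{ij}F$. The shrinker equation therefore says that
\[
G^{ij}\big(\bnabla^2_{ij}v+Y_{ij}\big)+bf
\]
is tangent to $F$. Now $f=X_s-\partial_sv$ and $\partial_sv\in N_\theta$, so $Pf=-\partial_sv$. Applying $P$, we get
\[
b\,\partial_sv=G^{ij}P\big(\bnabla^2_{ij}v+Y_{ij}\big).
\]
It remains to see that $(P-I)\bnabla^2v$ depends only on $(\theta,v,dv)$. Let $\Pi=\Pi(\theta)$ be the orthogonal projection onto $N_\theta^\perp$. Since $P-I$ vanishes on $N_\theta$, we have $P-I=(P-I)\Pi$. Differentiating $\Pi v=0$ twice gives
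\[
\Pi\,\bnabla^2_{ij}v=-(\bnabla^2_{ij}\Pi)v-(\partial_i\Pi)\partial_jv-(\partial_j\Pi)\partial_iv ,
\]
and the claim follows.
\end{proof}

\begin{lem}\label{lem:difference}
Let $v$ and $\tilde v$ define two self-shrinking conical ends over the same link. Put $g=G(\theta,v,dv)$ and $u=v-\tilde v$. There is a constant $\Lambda$ such that, for large $s$,
\begin{gather}
|g-\bar g|+|\bnabla g|\le\Lambda e^{-2s},\label{eq:metric}\\
\big|g^{ij}\bnabla^2_{ij}u-b\,\partial_su\big|\le\Lambda\big(|u|+|du|\big).\label{eq:inequality}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:convergence}, the right side of \eqref{eq:shrinker} is bounded together with its first two derivatives. Dividing by $b$, we find $|\bnabla^j\partial_sv|=O(e^{-2s})$ for $j\le2$. Integration from $s$ to $\infty$ then gives $|\bnabla^jv|=O(e^{-2s})$ for $j\le2$, which implies \eqref{eq:metric}.

Write $\tilde G$ and $\tilde Q$ for the values of $G$ and $Q$ at $(\theta,\tilde v,d\tilde v)$. Subtracting the two equations \eqref{eq:shrinker} gives
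\[
g^{ij}\bnabla^2_{ij}u-b\,\partial_su=(\tilde G^{ij}-G^{ij})\bnabla^2_{ij}\tilde v+\tilde Q-Q .
\]
Since $\bnabla^2\tilde v$ is bounded, \eqref{eq:inequality} follows from the mean value theorem.
\end{proof}

\section{Unique Continuation on Cylindrical Ends}

This section contains all of the analysis in the proof.

\begin{thm}\label{thm:uc}
Let $\bar g$ be a product metric on $\Gamma\times[s_0,\infty)$, where $\Gamma$ is closed. Suppose that a smooth metric $g$ and a smooth map $u:\Gamma\times[s_0,\infty)\to\R^d$ satisfy \eqref{eq:metric} and \eqref{eq:inequality}. If $|u|+|du|\to0$ uniformly as $s\to\infty$, then $u=0$ for all large $s$.
\end{thm}

\begin{proof}
The letter $K$ denotes constants that depend only on $\Lambda$ and the dimensions. We work where $s\ge0$ is large. Neither $K$ nor the meaning of ``large'' depends on the parameter $k$ introduced below.

\smallskip
\noindent\emph{Step 1: normalization.}
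The function $a=|ds|_g^2$ satisfies $|a-1|+|da|\le Ke^{-2s}$. In particular, $b(a^{-1}-1)$ is bounded. So \eqref{eq:metric} and \eqref{eq:inequality} remain true, with a larger constant, if $g$ is replaced by $ag$. We may thus assume that $|ds|_g=1$. From now on, norms and the operators $\nabla$, $\Delta$, $\divg$ refer to $g$.

The field $T=\nabla s$ is the unit normal of the slices $\Gamma_s=\Gamma\times\{s\}$. By \eqref{eq:metric}, both $T-\partial_s$ and the difference of the connections of $g$ and $\bar g$ are bounded by $Ke^{-2s}$. Hence
\begin{equation}\label{eq:normalized}
|\nabla^2s|\le Ke^{-2s},\qquad |\Delta u-b\,Tu|\le K\big(|u|+|\nabla u|\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: the weight.}
Fix $k\ge3$. Define functions $\mu$, $q$ and $p>0$ of $s$ by
\[
\mu=\exp(e^{-s}),\qquad q=\frac{k^2}{\mu^2},\qquad p^2+bp=q .
\]
Then
\[
\mu'=-e^{-s}\mu,\qquad q'=2e^{-s}q,\qquad 1\le \frac{k^2}{e^2}\le q\le k^2 .
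\]
Differentiating the equation for $p$ gives $(2p+b)p'=q'-2bp$, where $2p+b=\sqrt{b^2+4q}$. Therefore
\begin{equation}\label{eq:p}
p\le\sqrt q,\qquad |p'|\le\frac{q'}{2\sqrt q}+2p\le3\sqrt q .
\end{equation}
Also $p\le k^2/b$, so $p$ is integrable at infinity. We may therefore set
\[
\phi(s)=-\int_s^\infty p,\qquad w=e^\phi u,\qquad D=|\nabla w|^2+q|w|^2 .
\]
Since $e^\phi\le1$ and $p^2\le q\le k^2$, for each fixed $k$ we have
\begin{equation}\label{eq:limit}
D\to0\quad\text{uniformly as }s\to\infty .
\end{equation}
Using $\nabla\phi=pT$ and $p^2+bp=q$, we compute
\[
e^\phi(\Delta u-b\,Tu)=\Delta w+qw-(b+2p)Tw-(p'+p\,\Delta s)w .
\]
Moreover $e^\phi(|u|+|\nabla u|)\le(1+p)|w|+|\nabla w|$. So \eqref{eq:normalized} and \eqref{eq:p} give
\begin{equation}\label{eq:w}
\big|\Delta w+qw-(b+2p)Tw\big|\le K\sqrt D .
\end{equation}

\smallskip
\noindent\emph{Step 3: the divergence inequality.}
Consider the vector field
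\[
J=2\sum_{\alpha=1}^d(Tw^\alpha)\nabla w^\alpha+\big(q|w|^2-|\nabla w|^2\big)T .
\]
In its divergence the terms $\nabla^2w^\alpha(T,\nabla w^\alpha)$ cancel, and what remains is
\begin{align*}
\divg J={}&2\langle Tw,\Delta w+qw\rangle+q'|w|^2\\
&+2\sum_\alpha\nabla^2s(\nabla w^\alpha,\nabla w^\alpha)+\big(q|w|^2-|\nabla w|^2\big)\Delta s .
\end{align*}
By \eqref{eq:normalized}, the second line is at least $-Ke^{-2s}D$. By \eqref{eq:w} and $p>0$,
\[
2\langle Tw,\Delta w+qw\rangle\ge2b|Tw|^2-2K|Tw|\sqrt D\ge b|Tw|^2-\frac{K^2}{b}D .
\]
Thus, for a constant $K_1$ independent of $k$,
\[
\divg J\ge b|Tw|^2+2e^{-s}q|w|^2-K_1e^{-2s}D .
\]
On the other hand, $g(J,T)=2|Tw|^2+2q|w|^2-D$. Consequently
\begin{align*}
\mu^{-1}\divg(\mu J)&=\divg J-e^{-s}g(J,T)\\
&\ge\big(b-2e^{-s}\big)|Tw|^2+\big(e^{-s}-K_1e^{-2s}\big)D .
\end{align*}
The right side is nonnegative for $s\ge s_1$, where $s_1$ does not depend on $k$.

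\smallskip
\noindent\emph{Step 4: conclusion.}
Let $\nabla^\top$ denote the gradient along the slices. By the divergence theorem, which for the Riemannian measure needs no orientation, the flux
\[
\mathcal E(s)=\int_{\Gamma_s}\mu\,g(J,T)=\mu(s)\int_{\Gamma_s}\Big(|Tw|^2+q|w|^2-|\nabla^\top w|^2\Big)
\]
is nondecreasing on $[s_1,\infty)$. The slices have bounded volume, so $\mathcal E(s)\to0$ as $s\to\infty$ by \eqref{eq:limit}. Hence $\mathcal E\le0$ on $[s_1,\infty)$. Drop the term $|Tw|^2$ and cancel the factor $e^{2\phi}$, which is constant on each slice. This gives
\[
\frac{k^2}{e^2}\int_{\Gamma_s}|u|^2\le\int_{\Gamma_s}|\nabla^\top u|^2\qquad\text{for all }s\ge s_1,\ k\ge3 .
\]
Letting $k\to\infty$, we conclude that $u=0$ for $s\ge s_1$.
\end{proof}

\section{Unique Continuation on Self-Shrinking Ends}

Morrey's theorem \cite{Mor} states that a smooth solution of a nonlinear elliptic system, whose equations are real analytic in all their arguments, is real analytic in the interior of its domain. Near an interior point, a self-shrinker is the graph of a function $h(y)$ satisfying
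\[
g^{ij}\partial_i\partial_jh=\tfrac12\big(y^i\partial_ih-h\big),\qquad g_{ij}=\delta_{ij}+\langle\partial_ih,\partial_jh\rangle .
\]
So it is locally a real analytic submanifold. We use this fact in the following form.

\begin{lem}\label{lem:germs}
Let $\Omega\subset\R^{n+m}$ be open. Let $F:M\to\Omega$ and $\tilde F:\tilde M\to\Omega$ be proper self-shrinking immersions of connected $m$-manifolds without boundary. Suppose that $F$ and $\tilde F$ embed some nonempty open subsets of $M$ and $\tilde M$ onto the same submanifold. Then there are a connected proper self-shrinking immersion $F_0:M_0\to\Omega$ and finite coverings $\pi:M\to M_0$ and $\tilde\pi:\tilde M\to M_0$ with $F=F_0\circ\pi$ and $\tilde F=F_0\circ\tilde\pi$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of germs, at points of $\Omega$, of embedded $m$-dimensional analytic submanifolds. Each such submanifold provides a chart of $\mathcal G$, by sending its points to its germs at those points. The map $F_0:\mathcal G\to\Omega$ that takes a germ to its base point is then an immersion.

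The space $\mathcal G$ is Hausdorff. Indeed, the base point and the tangent plane are continuous functions on $\mathcal G$. Two distinct germs that share both are represented by graphs of distinct analytic functions over one ball, and by the identity theorem these functions have different germs at every point of the ball.

Sending $x\in M$ to the germ of the sheet of $F$ through $x$ defines a local diffeomorphism $\pi:M\to\mathcal G$ with $F=F_0\circ\pi$. Since $F$ is proper and $\mathcal G$ is Hausdorff, $\pi$ is proper. So its image is open and closed, hence a component $M_0$ of $\mathcal G$, and $\pi:M\to M_0$ is a finite covering. It follows that $M_0$ is second countable and that $F_0|_{M_0}$ is a proper self-shrinking immersion. The same construction applies to $\tilde F$. It gives the same component, because $F$ and $\tilde F$ have a germ in common.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
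Let $\sigma:\Gamma'\to\Gamma$ and $\tilde\sigma:\tilde\Gamma'\to\Gamma$ be the coverings of Definition \ref{def:asymptotic} for $F$ and $\tilde F$, and let $v$ and $\tilde v$ be the graph functions. The fiber product
\[
\Gamma''=\big\{(x,\tilde x)\in\Gamma'\times\tilde\Gamma'\;:\;\sigma(x)=\tilde\sigma(\tilde x)\big\}
\]
is a closed manifold and a finite cover of $\Gamma$. Pulled back to $\Gamma''$, the functions $v$ and $\tilde v$ define two self-shrinking conical ends over the same link $\Gamma''\to\Gamma\to S^{n+m-1}$. By \eqref{eq:convergence}, Lemma \ref{lem:difference} and Theorem \ref{thm:uc}, there is an $s_1$ such that
\[
v(x,s)=\tilde v(\tilde x,s)\qquad\text{whenever }\sigma(x)=\tilde\sigma(\tilde x)\text{ and }s\ge s_1 .
\]
In other words, every sheet of $F$ over a point $\theta\in\Gamma$ equals every sheet of $\tilde F$ over $\theta$. The common value is therefore a smooth function $v_0(\theta,s)$ on $\Gamma\times[s_1,\infty)$. The map $E=e^s(\gamma+v_0)$ is a self-shrinking conical end over $\gamma$ itself, and for $s\ge s_1$ we have
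\[
F=E\circ(\sigma\times\mathrm{id}),\qquad \tilde F=E\circ(\tilde\sigma\times\mathrm{id}).
\]
This proves (1).

The interiors of $M$ and $\tilde M$ are connected, and they are properly immersed in $\Omega=\R^{n+m}\setminus\bar B_{R_0}$. By (1), both contain a small embedded piece of $E$. Lemma \ref{lem:germs} now provides $F_0$, $\pi$ and $\tilde\pi$. Since $F$ and $\tilde F$ are proper, $F(M)$ and $\tilde F(\tilde M)$ are both equal to the closure of $F_0(M_0)$. This proves (2).
\end{proof}

We close with two remarks on the statement. Neither is used in the proof.

\begin{rem}
Part (1) is the unit multiplicity statement proved in \cite{Khan}. The global model $F_0$ also has multiplicity one, provided that each component of $\Gamma$ contains a point $\theta$ with $\gamma^{-1}(\gamma(\theta))=\{\theta\}$. (Some such condition is needed, since $\gamma$ could itself be a multiple cover.)

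To see this, take $R$ large. The germ map of $E$ is a proper surjective local diffeomorphism from $\{|E|>R\}$ to $\{|F_0|>R\}$, and so it is a finite covering. Suppose that $E(\theta_i,t_i')=E(\theta,t_i)$ with $\theta$ as above and $t_i\to\infty$. Then $t_i'-t_i\to0$ and $\theta_i\to\theta$. The maps $e^{-t_i}E(\cdot,t_i+\cdot)$ converge in $C^1$ to the immersion $e^s\gamma$, so for large $i$ they are injective on a fixed neighborhood of $(\theta,0)$. Hence $(\theta_i,t_i')=(\theta,t_i)$ for large $i$. Thus $E(\theta,s)$ has only one preimage when $s$ is large. Since $|E|$ is increasing in $s$ far out, every component of $\{|E|>R\}$ contains such points, and the covering has one sheet.
\end{rem}

\begin{rem}\label{rem:boundary}
For shrinkers without boundary that are properly immersed in $\R^{n+m}$, the same proof applies with $\Omega=\R^{n+m}$.

The convention that interior points avoid $\partial B_{R_0}$ is used only to know that $\{|F|>R_0\}$ and $\{|\tilde F|>R_0\}$ are the interiors of $M$ and $\tilde M$, and so are connected and dense. It holds automatically if $R_0^2>2m$, because at an interior point of contact one has $0\le\Delta|F|^2=2m-R_0^2$. If interior contact is allowed, part (1) is unchanged, and Lemma \ref{lem:germs} matches the unbounded components of $\{|F|>R_0\}$ with those of $\{|\tilde F|>R_0\}$. The interiors of $M$ and $\tilde M$ then still lift to a single component of the space of germs in $\R^{n+m}$, so $F$ and $\tilde F$ parametrize pieces of one connected analytic shrinker.
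\end{rem}

\end{document}
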